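# A short proof of Sun's theorem on zero-sums in abelian $p$-groups and covers of the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z.-W. Sun [Israel J. Math. **170** (2009), 235–252] proved a theorem that contains both Olson's zero-sum theorem for abelian $p$-groups and Zhang's theorem on covers of the integers. We give a short, self-contained proof of it. The identity $1-uv=(1-u)+u(1-v)$ splits the generating product into terms, each of which vanishes because of the cover alone or because of the group alone. The same identity gives Sun's more general theorem with polynomial weights, and it also applies to nonabelian $p$-groups.

2020 *Mathematics Subject Classification.* Primary 11B75; Secondary 11B25, 11D68, 20D60.

## 1. Introduction

Throughout, $p$ is a prime, $\mathbb N=\{0,1,2,\ldots\}$, $[1,k]=\{1,\ldots,k\}$ and $\mathbb Z_n=\mathbb Z/n\mathbb Z$. A finite abelian $p$-group has the form $G=\mathbb Z_{q_1}\oplus\cdots\oplus\mathbb Z_{q_r}$, where $q_1,\ldots,q_r$ are powers of $p$. We put
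$$d^*(G)=\sum_{j=1}^r(q_j-1).$$

Erdős, Ginzburg and Ziv [EGZ] showed in 1961 that among any $2n-1$ elements of $\mathbb Z_n$ there are $n$ with sum zero. For prime powers $n$, this follows from a result that Olson [O] obtained in 1969 by computing in a group ring.

**Theorem 1.1** (Olson). *Every sequence of more than $d^*(G)$ elements of a finite abelian $p$-group $G$ has a nonempty subsequence with sum zero.*

Covers of the integers go back to Erdős [E]. For $a\in\mathbb Z$ and a positive integer $n$, write $a(n)=a+n\mathbb Z$. A system $\{a_s(n_s)\}_{s=1}^k$ is an *$m$-cover* of $\mathbb Z$ if each integer lies in $a_s(n_s)$ for at least $m$ indices $s$. In 1989 Zhang [Z] found the following property of the moduli.

**Theorem 1.2** (Zhang). *If $\{a_s(n_s)\}_{s=1}^k$ is a $1$-cover of $\mathbb Z$, then $\sum_{s\in I}1/n_s$ is an integer for some nonempty $I\subseteq[1,k]$.*

Following the announcement [S03], Sun [S09] proved a common extension of these two theorems. His proof has three parts:

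1. a vanishing criterion for exponential sums weighted by a polynomial in $k$ variables, deduced from an identity in [S07] and a Vandermonde determinant;
2. a congruence for $\binom{a-1}{p^h-1}$ that detects whether $p^h\mid a$;
3. an auxiliary polynomial, built from such binomial coefficients, to which the criterion is applied.

All three are used even if one wants only his Main Theorem. The later paper [S20] extends the criterion to other fields by the same method, and we know of no other proof of the theorem.

The proof given here needs none of these parts. It uses two known elementary observations, both of which we reprove. One is Olson's pigeonhole argument [O]. The other is that a cover forces a product of binomials to have multiple zeros at roots of unity, as noted by Sun in [S10, Lemma 2.1]. Our contribution is the splitting (4.2), which lets the two observations be applied separately.

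Section 2 states the Main Theorem, and Section 3 states its weighted form. Both are proved in Section 4. The proof of the Main Theorem does not depend on Section 3.

## 2. The Main Theorem and a Consequence

Let $\Omega$ denote the ring of algebraic integers. Congruences modulo $p$ are taken in $\Omega$. Given a system $\{a_s(n_s)\}_{s=1}^k$ and integers $m_1,\ldots,m_k$, we write, for $I\subseteq[1,k]$,
$$\mu(I)=\sum_{s\in I}\frac{m_s}{n_s},\qquad \varepsilon(I)=(-1)^{|I|}e^{2\pi i\sum_{s\in I}a_sm_s/n_s}.$$

**Theorem 2.1** (Sun's Main Theorem). *Let $G$ be a finite abelian $p$-group, let $h\in\mathbb N$, and let $\{a_s(n_s)\}_{s=1}^k$ be a $(d^*(G)+p^h)$-cover of $\mathbb Z$. For any $m_1,\ldots,m_k\in\mathbb Z$, $c,c_1,\ldots,c_k\in G$ and $\alpha\in\mathbb Q$, the family*
$$\mathcal I=\Big\{I\subseteq[1,k]:\ \sum_{s\in I}c_s=c\ \text{ and }\ \mu(I)\in\alpha+p^h\mathbb Z\Big\}$$
*satisfies*
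$$\sum_{I\in\mathcal I}\varepsilon(I)\equiv0\pmod p,\tag{2.1}$$
*and hence $|\mathcal I|\ne1$. In particular, some nonempty $I\subseteq[1,k]$ has $\sum_{s\in I}c_s=0$ and $\mu(I)\in p^h\mathbb Z$.*

*Remark* 2.1. This is [S09, Theorem 2.1] together with the congruence in [S09, Remark 3.1(a)]. With $h=0$, it gives Theorem 1.1 when every class is $0(1)$, and Theorem 1.2 when $G=\{0\}$ and every $m_s=1$.

As an illustration, we recall how Sun deduces his extension of the Erdős–Ginzburg–Ziv theorem.

**Corollary 2.1** (Sun). *Let $q$ be a prime power, and suppose that each integer lies in $2q-1$ or $2q$ members of $\{a_s(n_s)\}_{s=1}^k$. Given $c_1,\ldots,c_k\in\mathbb Z_q$, some $I\subseteq[1,k]$ satisfies $\sum_{s\in I}c_s=0$ and $\sum_{s\in I}1/n_s=q$.*

*Proof.* The sum $\sum_{s=1}^k1/n_s$ is the average number of classes containing an integer. If it equals $2q$, delete one class. We then have a $(2q-1)$-cover for which this sum is less than $2q$. Apply the last assertion of Theorem 2.1 with $G=\mathbb Z_q$, $p^h=q$ and every $m_s=1$. ∎

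## 3. A Weighted Congruence and Sun's General Theorem

For a polynomial $f$ in $k$ variables, let $f(I)$ denote its value at the $0$–$1$ indicator vector of $I\subseteq[1,k]$. The next statement is implicit in the proof of [S09, Theorem 3.1].

**Theorem 3.1.** *In the setting of Theorem 2.1, assume that the system is a $(d^*(G)+p^h+\Delta)$-cover with $\Delta\in\mathbb N$. Let $f\in\mathbb C[x_1,\ldots,x_k]$ have degree at most $\Delta$, and suppose that $f(I)\in\Omega$ whenever $\mu(I)\in\alpha+\mathbb Z$. Then*
$$\sum_{I\in\mathcal I}\varepsilon(I)f(I)\equiv0\pmod p.\tag{3.1}$$

Sun's general theorem follows on choosing $f$ as he does.

**Corollary 3.1** ([S09, Theorem 3.1]). *Keep the covering hypothesis of Theorem 3.1. Let $P\in\mathbb Q[x_1,\ldots,x_k]$ have degree at most $\delta$, where $\delta$ is a positive integer, and suppose that $P(I)\in\mathbb Z$ whenever $\mu(I)\in\alpha+\mathbb Z$. Then either*
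$$|\{P(I)\bmod p:\ I\in\mathcal I\}|>1+\Delta/\delta,\tag{3.2}$$
*or the family $\mathcal I_0=\{I\in\mathcal I:\ p\mid P(I)\}$ satisfies $\sum_{I\in\mathcal I_0}\varepsilon(I)\equiv0\pmod p$ and $|\mathcal I_0|\ne1$.*

*Proof.* We may assume that (3.2) fails and that $\mathcal I_0\neq\emptyset$. Let $V\subseteq[1,p-1]$ be the set of nonzero residues of the integers $P(I)$ with $I\in\mathcal I$. Then $|V|\le\Delta/\delta$, so Theorem 3.1 applies to $f=\prod_{t\in V}(P-t)$. Modulo $p$, this $f$ vanishes on $\mathcal I\setminus\mathcal I_0$ and equals the invertible constant $\prod_{t\in V}(-t)$ on $\mathcal I_0$. This gives the congruence. No root of unity lies in $p\Omega$, so $|\mathcal I_0|\ne1$. ∎

## 4. Proofs of Theorems 2.1 and 3.1

Write $G=\mathbb Z_{q_1}\oplus\cdots\oplus\mathbb Z_{q_r}$, $d=d^*(G)$ and $q=p^h$. Neither theorem is affected if we change $m_s$ by a multiple of $qn_s$, or $\alpha$ by a multiple of $q$. So we assume that every $m_s>0$ and that $0\le\alpha<q$. Choose a positive common multiple $N$ of $n_1,\ldots,n_k$ with $N\alpha\in\mathbb Z$.

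For $g=(g_1,\ldots,g_r)\in G$ with $0\le g_j<q_j$, put $y^g=y_1^{g_1}\cdots y_r^{g_r}$. Define the monomials
$$u_s=e^{2\pi ia_sm_s/n_s}\,x^{Nm_s/n_s},\qquad v_s=y^{c_s}\qquad(1\le s\le k).$$
The ring
$$R=\Omega[x,y_1,\ldots,y_r]\big/\big(p,\ x^{Nq}-1,\ y_1^{q_1}-1,\ \ldots,\ y_r^{q_r}-1\big)$$
is the group ring of $\mathbb Z_{Nq}\oplus G$ over $\Omega/p\Omega$. It has the basis $x^by^g$, where $0\le b<Nq$ and $g\in G$. Since $q$ and the $q_j$ are powers of the characteristic $p$,
$$(1-x^N)^q=(1-y_1)^{q_1}=\cdots=(1-y_r)^{q_r}=0\quad\text{in }R.\tag{4.1}$$

**Proof of Theorem 2.1.** In $R$ we have
$$\prod_{s=1}^k(1-u_sv_s)=\sum_{I\subseteq[1,k]}\varepsilon(I)\,x^{N\mu(I)}\,y^{\sum_{s\in I}c_s}.$$
The coefficient of $x^{N\alpha}y^c$ here is $\sum_{I\in\mathcal I}\varepsilon(I)$ modulo $p$. So (2.1) will follow once we show that the product is zero in $R$.

As $1-u_sv_s=(1-u_s)+u_s(1-v_s)$, we have the polynomial identity
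$$\prod_{s=1}^k(1-u_sv_s)=\sum_{T\subseteq[1,k]}\ \prod_{s\notin T}(1-u_s)\ \prod_{s\in T}u_s(1-v_s).\tag{4.2}$$
We show that every term on the right vanishes in $R$.

*Case 1: $|T|\le d$.* Each integer $z$ lies in $a_s(n_s)$ for at least $q$ indices $s\notin T$. For each such $s$, the polynomial $1-u_s$ vanishes at $x=e^{-2\pi iz/N}$. Hence $(x^N-1)^q$ divides $\prod_{s\notin T}(1-u_s)$. The quotient lies in $\Omega[x]$ because the divisor is monic. By (4.1), the term vanishes in $R$.

*Case 2: $|T|>d$.* Each $1-v_s$ vanishes at $y_1=\cdots=y_r=1$, so it lies in the ideal of $\mathbb Z[y_1,\ldots,y_r]$ generated by $1-y_1,\ldots,1-y_r$. A product of more than $d=\sum_j(q_j-1)$ of these generators contains some $1-y_j$ at least $q_j$ times. By (4.1), $\prod_{s\in T}(1-v_s)$ vanishes in $R$.

This proves (2.1). If $|\mathcal I|=1$, then (2.1) puts a root of unity in $p\Omega$, which is impossible because $1/p\notin\Omega$. For the last assertion, take $c=0$ and $\alpha=0$, and note that $\emptyset\in\mathcal I$. ∎

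*Remark* 4.1. The argument does not need $G$ to be abelian. Let $G$ be any finite $p$-group, and let $d\in\mathbb N$ be such that the augmentation ideal $J$ of $\mathbb F_p[G]$ satisfies $J^{d+1}=0$. Work in the group ring of $G$ over $\Omega[x]/(p,x^{Nq}-1)$, with $v_s=c_s$. The $u_s$ are central, so (4.2) holds with all products taken in increasing order of $s$. Case 1 is unchanged, and Case 2 follows from $J^{d+1}=0$.

Thus Theorem 2.1 holds for $(d+p^h)$-covers, with $\sum_{s\in I}c_s$ replaced by the ordered product $\prod_{s\in I}c_s$ and $0\in G$ by the identity. When $h=0$ and every class is $0(1)$, this recovers Dimitrov's bound [D] for the ordered Davenport constant.

In Theorem 3.1 the coefficients of $f$ need not be integral, so we use (4.2) over $\mathbb C$ before passing to $R$.

**Proof of Theorem 3.1.** Put $m=d+q$. Let $\mathfrak a$ be the ideal of $\mathbb C[x,y_1,\ldots,y_r]$ generated by $1-x^N,1-y_1,\ldots,1-y_r$.

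Let $S\subseteq[1,k]$ with $|S|\le\Delta$. The classes with indices outside $S$ form an $m$-cover, and we apply (4.2) to this subsystem. In the term indexed by $T$, the second product lies in $\mathfrak a^{|T|}$. If $|T|<m$, the first product is divisible by $(1-x^N)^{m-|T|}$, by counting zeros as in Case 1. So every term lies in $\mathfrak a^m$, and therefore
$$\sum_{S\subseteq I\subseteq[1,k]}\ \prod_{s\in I}(-u_sv_s)=\prod_{s\in S}(-u_sv_s)\prod_{s\notin S}(1-u_sv_s)\in\mathfrak a^m.$$
A monomial involving exactly the variables $x_s$ with $s\in S$ takes the value $1$ at $I$ if $S\subseteq I$, and $0$ otherwise. Since $\deg f\le\Delta$, linearity gives
$$F:=\sum_{I\subseteq[1,k]}f(I)\prod_{s\in I}(-u_sv_s)\in\mathfrak a^m.$$

The polynomials
$$x^b(1-x^N)^{i_0}(1-y_1)^{i_1}\cdots(1-y_r)^{i_r}\qquad(0\le b<N;\ i_0,\ldots,i_r\in\mathbb N)\tag{4.3}$$
form a basis of the polynomial ring over $\mathbb Z$, and hence also over $\Omega$ and over $\mathbb C$. Those with $i_0+\cdots+i_r\ge m$ span $\mathfrak a^m$ over $\mathbb C$. Each of these vanishes in $R$ by (4.1), because $m>(q-1)+\sum_j(q_j-1)$.

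Let $F_\alpha$ be the part of $F$ in which the exponent of $x$ is congruent to $N\alpha$ modulo $N$. Its expansion in the basis (4.3) is obtained from that of $F$ by keeping the terms with $b\equiv N\alpha\pmod N$. So it involves only basis elements that vanish in $R$.

On the other hand, $F_\alpha$ is the contribution to $F$ of the sets $I$ with $\mu(I)\in\alpha+\mathbb Z$. By the hypothesis on $f$, it lies in $\Omega[x,y_1,\ldots,y_r]$, so its coordinates in the basis (4.3) lie in $\Omega$. Hence $F_\alpha=0$ in $R$. Taking the coefficient of $x^{N\alpha}y^c$ gives (3.1). ∎
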